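\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{question}[proposition]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dv}{div}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mMb}{\mathcal{M}^{\mathrm{big}}}

\title{Boundedness of singular K-semistable pairs of Maeda type}
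\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,\sum c_iD_i)$ be a K-semistable log Fano pair of dimension $d$ with $X$ $\epsilon$-lc, and let $D=\sum D_i$. We show that the couples $(X,D)$ with $-K_X-D$ big are log bounded. This answers a question of Loginov and Zhou in a stronger form. We bound $1-c_i$ from below by a constant times $\epsilon^{2^d-1}$, and this exponent is optimal. If $-K_X-D$ is only pseudo-effective, then $X$ need not be bounded, but the anticanonical model of $(X,D)$ is.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All varieties in this paper are normal and projective over $\bC$.

Let $X$ be smooth and let $D=\sum D_i$ be a reduced simple normal crossing divisor with $-K_X-D$ ample. Following Fujita \cite{Fuj20}, a log Fano pair of the form $(X,\sum c_iD_i)$ is then said to be of \emph{Maeda type}. Such pairs are unbounded already for surfaces. The K-semistable ones were studied in \cite{Fuj20} in dimension two and in \cite{Log21} in dimension three. Loginov and Zhou then proved the following.

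\begin{theorem}[{\cite[Theorem 1.2]{LZ23}}]\label{thm: LZ}
In each dimension, the pairs $(X,D)$ which underlie a K-semistable pair of Maeda type form a log bounded family.
\end{theorem}

They also observed that the K-semistable pairs $(\bP(1,1,n),(1-\frac1n)D)$, with $D$ the section at infinity, rule out an extension to arbitrary dlt pairs. This led them to the following problem.

\begin{question}[{\cite[Section 3]{LZ23}}]\label{q: LZ}
Does Theorem \ref{thm: LZ} extend to dlt pairs $(X,D)$ with $-K_X-D$ ample, if $(X,(1-\epsilon)D)$ is $\epsilon$-lc for a fixed $\epsilon>0$?
\end{question}

We treat a larger class, with no condition on the singularities of $D$ and no nefness condition on $-K_X-D$. For a positive integer $d$ and $0<\epsilon\leq 1$, let $\mM(d,\epsilon)$ be the set of triples $(X,D,\Delta)$ such that:
\begin{enumerate}
\item $X$ is an $\epsilon$-lc variety of dimension $d$;
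\item $D=\sum D_i$ is a sum of distinct prime divisors, and $-K_X-D$ is pseudo-effective;
\item $\Delta=\sum c_iD_i$ with $c_i\in[0,1)\cap\bQ$, and $(X,\Delta)$ is a K-semistable log Fano pair.
\end{enumerate}
Let $\mMb(d,\epsilon)$ be the subset on which $-K_X-D$ is big.

\begin{theorem}[= Theorem \ref{thm: bdd}]\label{thm: main1}
The couples $(X,D)$ with $(X,D,\Delta)\in\mMb(d,\epsilon)$ are log bounded. In particular, Question \ref{q: LZ} has a positive answer.
\end{theorem}

Conversely, klt varieties in a bounded family are $\epsilon$-lc for a uniform $\epsilon$, so condition (1) cannot be weakened. We can also say how the pairs degenerate as $\epsilon\to0$.

\begin{theorem}[= Theorems \ref{thm: estimates} and \ref{thm: sharp}]\label{thm: main2}
There is $\sigma_d>0$, depending only on $d$, such that for every $(X,D,\Delta)\in\mMb(d,\epsilon)$:
\begin{enumerate}
\item $1-c_i\geq \sigma_d\,\epsilon^{2^d-1}$ for all $i$;
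\item $(X,\Delta)$ is $\sigma_d\,\epsilon^{2^d}$-lc;
\item $(-K_X-\Delta)^d\geq \sigma_d\,\epsilon^{d2^d}$.
\end{enumerate}
For every $d\geq2$ the exponent in {\rm(1)} is optimal, even for dlt pairs $(X,D)$ with $-K_X-D$ ample.
\end{theorem}

We do not determine the optimal exponents in (2) and (3). Our examples show that they are at least $2^d-1$ and $(d-1)2^d+1$, respectively.

For $d\geq2$, Theorem \ref{thm: main1} fails for every non-maximal Iitaka dimension of $-K_X-D$, even for log smooth pairs (Example \ref{exa: nonbig}). What holds for all Iitaka dimensions is boundedness of the anticanonical model.

\begin{theorem}[see Theorem \ref{thm: ring}]\label{thm: main3}
There is a positive integer $m=m(d,\epsilon)$ such that for every $(X,D,\Delta)\in\mM(d,\epsilon)$ the ring
$$R=\bigoplus_{j\geq0}H^0\big(X,-jm(K_X+D)\big)$$
is generated in degree one. The resulting embedding of $\Proj R$ has degree bounded in terms of $d$ and $\epsilon$. In particular, the varieties $\Proj R$ form a bounded family.
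\end{theorem}

The boundedness theorems of Jiang \cite{Jia20} and Chen \cite{Che18} assume a lower bound on the volume, which here is a conclusion. For a fixed asymptotically log Fano pair with $D$ irreducible and $-K_X-D$ big, Fujita \cite{Fuj16} proved instability for coefficients close to $1$. Theorem \ref{thm: main2}(1) is a uniform version of his result.

From \cite{LZ23} we take the idea of using the alpha invariant to turn a bound on a pseudo-effective threshold into a bound on singularities. We bound the threshold on the fibre of a Mori fibre space, as Birkar does in \cite{Bir23a}. When $-K_X-D$ is nef and big, as in Question \ref{q: LZ}, a non-explicit bound for it also follows directly from \cite[Theorem 1.1]{Bir23a}. The exponent $2^d-1$ enters through a recent theorem of Bie, Du and Yu \cite{BDY26}, which is not needed for Theorems \ref{thm: main1} and \ref{thm: main3}.

The difficulty in Theorem \ref{thm: main3} is that an MMP for $-K_X-D$ need not preserve the $\epsilon$-lc condition. We instead move the ring to a bounded variety along a tower of Mori fibre spaces. Such towers were used for boundedness in \cite{BDS24,Bir23b}, and we rely on the main theorem of \cite{Bir23b} at each step.

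\section{Preliminaries}

We follow the terminology of \cite{KM98}. Divisors have rational coefficients, and $|M|_\bQ$ is the set of effective divisors $\bQ$-linearly equivalent to $M$. We regard $H^0(X,M)$ as a subspace of $\bC(X)$ and put $R(X,M)=\bigoplus_{j\geq0}H^0(X,jM)$. A \emph{valuation} is a positive rational multiple of $\ord_E$ for a prime divisor $E$ over $X$. The log discrepancy $A_{X,\Delta}$ is extended to valuations by homogeneity. Saying that $X$ is $\epsilon$-lc includes that $K_X$ is $\bQ$-Cartier.

A pair $(X,\Delta)$ is \emph{log Fano} if it is klt and $-K_X-\Delta$ is ample; then $X$ is of \emph{Fano type}. A pair $(X,B)$ is \emph{Calabi--Yau} if $K_X+B\sim_\bQ0$. A Weil divisor on a variety of Fano type is called big, or pseudo-effective, if it is so on a small $\bQ$-factorialization.

We use the following standard facts; see \cite[Corollaries 1.3.2 and 1.4.3]{BCHM10} and \cite[Lemma 2.8]{PS09}.
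\begin{itemize}
\item A $\bQ$-factorial variety of Fano type is a Mori dream space. Thus its pseudo-effective cone is rational polyhedral, $|M|_\bQ\neq\emptyset$ for pseudo-effective $M$, nef divisors are semiample, and an MMP can be run for any divisor.
\item Fano type is inherited by small $\bQ$-factorializations, birational contractions and bases of contractions. Birational contractions are crepant for Calabi--Yau pairs.
\item Given finitely many exceptional divisors with log discrepancy less than $1$ for a klt pair $(X,B)$, there is a $\bQ$-factorial model $Y\to X$ extracting exactly these. If $X$ is of Fano type and $(X,B)$ is Calabi--Yau, then $Y$ is of Fano type.
\end{itemize}
If $(X,\Gamma)$ is sub-klt and $M$ is semiample, a \emph{general} $H\in|M|_\bQ$ will mean one with $(X,\Gamma+2H)$ sub-klt. It exists by Bertini's theorem, and it satisfies $A_{X,\Gamma+H}\geq\frac12A_{X,\Gamma}$.

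\subsection{K-stability}

A log Fano pair $(X,\Delta)$ of dimension $d$, with $L=-K_X-\Delta$, is \emph{K-semistable} if every prime divisor $E$ over $X$ satisfies
$$A_{X,\Delta}(E)\geq \frac{1}{L^d}\int_0^\infty\vol(L-tE)\,dt.$$
We need just one consequence: the alpha invariant is at least $\frac1{d+1}$ \cite[Theorem A]{BJ20}. That is,
\begin{equation}\label{eq: alpha}
v(G)\leq(d+1)A_{X,\Delta}(v)\qquad\text{for all $G\in|L|_\bQ$ and all valuations $v$.}
\end{equation}

\subsection{Complements}

Put $\Phi_k=\{1-\frac{j}{km}\mid j,m\in\bZ,\ 0\leq j\leq k,\ m\geq1\}$.

\begin{theorem}[{\cite[Theorem 1.7]{Bir19}}]\label{thm: complement}
Given $d$ and $k$, there is a positive integer $n$ with the following property. Let $X$ be $\bQ$-factorial of Fano type and of dimension $d$, and let $\Gamma$ have coefficients in $\Phi_k$. Assume that $\Gamma\leq\Gamma'$ for some lc Calabi--Yau pair $(X,\Gamma')$. Then there is $B^+\geq\Gamma$ with $(X,B^+)$ lc and $n(K_X+B^+)\sim0$.
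\end{theorem}

In \cite{Bir19} the pair $(X,\Gamma)$ is lc with $-K_X-\Gamma$ nef. To reduce to this case, run an MMP for $-K_X-\Gamma$. The pair stays lc because of $\Gamma'$, and a complement on the output pulls back to one on $X$ \cite[6.1]{Bir19}.

\subsection{Boundedness of Fano varieties}

A set of couples $(X,D)$ with $D$ reduced is \emph{log bounded} if its members occur as fibres of one projective family of couples over a base of finite type. By the theory of Chow varieties, it suffices to find very ample divisors $H$ with $H^d$ and $D\cdot H^{d-1}$ bounded.

\begin{theorem}\label{thm: BAB}
Fix $d$ and $\epsilon$. Consider $\epsilon$-lc Calabi--Yau pairs $(X,B)$ of dimension at most $d$ with $-K_X$ $\bQ$-Cartier and big.
\begin{enumerate}
\item {\rm\cite{Bir21}} The varieties $X$ form a bounded family.
\item {\rm\cite[Theorem 1.2]{HJ25}} There is a positive integer $I(d,\epsilon)$ such that $I(d,\epsilon)M$ is Cartier for every integral $\bQ$-Cartier divisor $M$ on $X$.
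\item {\rm\cite[Theorem 1.8]{Bir21}} There is a rational number $\gamma=\gamma(d,\epsilon)\in(0,1)$ such that, if $-K_X$ is ample, then $(X,(1-\gamma)B+\gamma G)$ is klt for every $G\in|-K_X|_\bQ$.
\item {\rm\cite[Theorem 1.3]{BDY26}} In {\rm(3)} one can take $\gamma(d,\epsilon)\geq \gamma_d\,\epsilon^{2^d-1}$, where $\gamma_d>0$ depends only on $d$.
\end{enumerate}
\end{theorem}

The references for (3) and (4) give lc pairs; halving the constant makes them klt. The next statement follows from effective birationality, in the general form stated just after \cite[Theorem 1.1]{Bir23a} and proved in Section 4 there.

\begin{theorem}[\cite{Bir23a}]\label{thm: volume}
Let $Y$ be $\epsilon$-lc of dimension $d$. Let $G\geq0$ be a nef and big divisor whose non-zero coefficients are at least $1$, with $G-K_Y$ pseudo-effective. Then $G^d$ is bounded below by a positive number depending only on $d$ and $\epsilon$.
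\end{theorem}

\subsection{Mori fibre spaces}

All Mori fibre spaces $f\colon X\to T$ below have $X$, and hence $T$, $\bQ$-factorial and of Fano type.

\begin{lemma}\label{lem: mfs}
Let $X$ be $\bQ$-factorial of Fano type and let $(X,\Theta)$ be $\epsilon$-lc, with $K_X+\Theta$ pseudo-effective but not big. Then there are a birational contraction $X\dashrightarrow X'$ and a Mori fibre space $f\colon X'\to T$ such that the pushforward $(X',\Theta')$ is $\epsilon$-lc and $K_{X'}+\Theta'\sim_{\bQ,f}0$. Sufficiently divisible multiples of $K_X+\Theta$ and $K_{X'}+\Theta'$ have the same sections.
\end{lemma}

\begin{proof}
A $(K_X+\Theta)$-MMP ends with a model $X_1$ on which this divisor defines a contraction $X_1\to S$ with $\dim S<\dim X$. As $-K_{X_1}$ is big, a $K_{X_1}$-MMP over $S$ ends with a Mori fibre space. The second MMP is crepant for the pair.
\end{proof}

The restriction $v|_T$ of a valuation to $\bC(T)$ is either trivial or a valuation in our sense. For a pair $(X,\Gamma)$ and a valuation $w$ on $T$, put
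$$a_\Gamma(w)=\inf\{A_{X,\Gamma}(v)\mid v|_T=w\}.$$
We use the canonical bundle formula in the following form.

\begin{theorem}[\cite{Amb04,Amb05,Bir23b}]\label{thm: cbf}
Let $f\colon X\to T$ be a Mori fibre space with $\dim X\leq d$ and $\dim T>0$. Suppose $\Gamma\geq0$ and $K_X+\Gamma\sim_\bQ f^*(K_T+J)$.
\begin{enumerate}
\item If $(X,\Gamma)$ is klt over the generic point of $T$, then $J$ is pseudo-effective.
\item If $(X,\Gamma)$ is klt, there is $\Gamma_T\in|J|_\bQ$ with $0<\frac12a_\Gamma\leq A_{T,\Gamma_T}\leq a_\Gamma$.
\item If $(X,\Gamma)$ is $\epsilon$-lc, then $(T,\Gamma_T)$ is $\delta$-lc for some $\delta=\delta(d,\epsilon)>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \cite[Theorem 0.2]{Amb04}, on a high resolution $\mu\colon T'\to T$ we have $\mu^*(K_T+J)\sim_\bQ K_{T'}+C+M$. Here the discriminant $C$ satisfies $A_{T',C}=a_\Gamma$ and $\mu_*C\geq0$, and the moduli part $M$ is nef. This gives (1).

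In case (2), the pair $(T',C)$ is sub-klt. By \cite[Theorem 3.3]{Amb05} we may assume that $M$ is the pullback of a nef and big divisor. So there is $E\geq0$ with $M-\frac1jE$ semiample for all $j\geq1$. Taking $j$ large, we find $M_0\in|M|_\bQ$ with $(T',C+2M_0)$ sub-klt, and we put $\Gamma_T=\mu_*(C+M_0)$.

Finally, \cite[Theorem 1.1]{Bir23b} bounds $a_\Gamma(\ord_Q)$ from below in terms of $d$ and $\epsilon$, for all prime divisors $Q$ over $T$. This gives (3).
\end{proof}

\section{Boundedness I: the big case}

Here we prove Theorem \ref{thm: main1} and the estimates of Theorem \ref{thm: main2}. Let $(X,D,\Delta)\in\mM(d,\epsilon)$ and $L=-K_X-\Delta$. In the three lemmas below we replace $X$ by a small $\bQ$-factorialization. This does not affect log discrepancies, volumes or \eqref{eq: alpha}, and $L$ remains semiample and big.

\begin{lemma}\label{lem: complement}
There are a positive integer $n$ depending only on $d$ and an lc pair $(X,B^+)$ such that $n(K_X+B^+)\sim0$ and
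$$B^+\geq\Delta+\tfrac1{2(d+1)}(D-\Delta).$$
\end{lemma}

\begin{proof}
Put $\alpha=\frac1{d+1}$ and choose $G\in|-K_X-D|_\bQ$. Then $G+D-\Delta\in|L|_\bQ$, so $(X,\Delta+\alpha(G+D-\Delta))$ is lc by \eqref{eq: alpha}. By Bertini's theorem we can add a member of $|(1-\alpha)L|_\bQ$ and obtain an lc Calabi--Yau pair. Its boundary is at least $\Delta+\alpha(D-\Delta)$.

Put $k=4(d+1)$, $\beta_i=1-c_i$ and $m_i=\lfloor1/\beta_i\rfloor$, so that $\frac12<m_i\beta_i\leq1$. The interval
$$\big[(1-\alpha)m_i\beta_i,\ (1-\tfrac\alpha2)m_i\beta_i\big]\subset[0,1]$$
is longer than $\frac1k$, so it contains $\frac{j_i}k$ for some integer $j_i$. The divisor $\Gamma=\sum(1-\frac{j_i}{km_i})D_i$ has coefficients in $\Phi_k$, and
$$\Delta+\tfrac\alpha2(D-\Delta)\leq\Gamma\leq\Delta+\alpha(D-\Delta).$$
Now apply Theorem \ref{thm: complement}.
\end{proof}

We keep $n$ and $B^+$ for the rest of the section.

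\begin{lemma}\label{lem: threshold}
Assume that $-K_X-D$ is big, and put $\gamma=\gamma(d,\epsilon/2)$. Then every valuation $v$ satisfies
$$A_X(v)\leq\Big(1+\frac{n(d+1)}\gamma\Big)A_{X,\Delta}(v).$$
\end{lemma}

\begin{proof}
Let $\tau$ be the least number for which $K_X+\tau L$ is pseudo-effective. It is positive and rational. We first show that $\tau<n/\gamma$.

For a general $\Theta\in|\tau L|_\bQ$, the pair $(X,\Theta)$ is $\frac\epsilon2$-lc. Let $X\dashrightarrow X'\to T$ be given by Lemma \ref{lem: mfs}. Denote pushforwards to $X'$ by primes, and let $F$ be a general fibre. Then $F$ is a Fano variety and $(F,\Theta'|_F)$ is an $\frac\epsilon2$-lc Calabi--Yau pair.

The divisor $B^+-D\sim_\bQ-K_X-D$ is big, and hence so is $(B^+-D)'|_F$. So there is a prime divisor $P$ with positive coefficient in $B^+-D$ which survives on $X'$ and dominates $T$. The coefficients of $B^+$ are at most $1$, so $P$ is not a component of $D$. Thus $\mult_P(B^+-\Delta)=\mult_PB^+\geq\frac1n$. It follows that
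$$G_F=\tau(B^+-\Delta)'|_F\in|-K_F|_\bQ$$
has a coefficient at least $\tau/n$. By Theorem \ref{thm: BAB}(3), the pair $(F,(1-\gamma)\Theta'|_F+\gamma G_F)$ is klt. Hence $\gamma\tau/n<1$.

Now choose $E\in|K_X+\tau L|_\bQ$. Then $E+B^+\in|\tau L|_\bQ$ and $E+B^+\geq\Delta$. So \eqref{eq: alpha} gives $v(\Delta)\leq\tau(d+1)A_{X,\Delta}(v)$. Since $A_X(v)=A_{X,\Delta}(v)+v(\Delta)$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem: volume}
If $(X,\Delta)$ is $\eta$-lc with $0<\eta\leq1$, then $L^d\geq\nu_d\,\eta^d$, where $\nu_d>0$ depends only on $d$.
\end{lemma}

\begin{proof}
As $X$ is klt, only finitely many divisors $E$ over $X$ have $A_X(E)<\frac1n$. Let $\pi\colon Y\to X$ extract exactly these. Then $K_Y\leq\pi^*K_X$, so $Y$ is $\frac1n$-lc and $-K_Y$ is big. For each such $E$, the number $A_{X,B^+}(E)$ lies in $\frac1n\bZ\cap[0,\frac1n)$, so it is zero.

Consider the effective divisor $G=\pi^*(B^+-\Delta)\sim_\bQ\pi^*L$. Its coefficient along an exceptional divisor $E$ is $A_{X,\Delta}(E)\geq\eta$. Along $D_i$ it is at least $\frac{1-c_i}{2(d+1)}\geq\frac{\eta}{2(d+1)}$. Every other non-zero coefficient is at least $\frac1n$. We conclude by applying Theorem \ref{thm: volume} to $\frac{2n(d+1)}{\eta}G$; we may take $\eta$ rational.
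\end{proof}

\begin{theorem}\label{thm: bdd}
The couples $(X,D)$ with $(X,D,\Delta)\in\mMb(d,\epsilon)$ are log bounded. In particular, Question \ref{q: LZ} has a positive answer.
\end{theorem}

\begin{proof}
By Lemma \ref{lem: threshold}, the pair $(X,\Delta)$ is $\eta$-lc for some $\eta=\eta(d,\epsilon)>0$. Adding a general member of $|L|_\bQ$ gives an $\frac\eta2$-lc Calabi--Yau pair. By Theorem \ref{thm: BAB}(1), there is a very ample $H$ on $X$ with $H^d$ bounded. Bigness of $-K_X-D$, and adjunction on a general curve section, give
$$D\cdot H^{d-1}\leq-K_X\cdot H^{d-1}\leq(d-1)H^d+2.$$
This proves log boundedness.

In Question \ref{q: LZ}, both $K_X+D$ and $K_X+(1-\epsilon)D$ are $\bQ$-Cartier. Hence $K_X$ is $\bQ$-Cartier and $X$ is $\epsilon$-lc, so the first assertion applies.
\end{proof}

\begin{theorem}\label{thm: estimates}
The estimates {\rm(1)--(3)} of Theorem \ref{thm: main2} hold.
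\end{theorem}

\begin{proof}
By Lemma \ref{lem: threshold} and Theorem \ref{thm: BAB}(4), we have $A_{X,\Delta}\geq\sigma_d\,\epsilon^{2^d-1}A_X$ for some $\sigma_d>0$. Evaluating at $D_i$ gives (1), and the bound $A_X(E)\geq\epsilon$ gives (2). After decreasing $\sigma_d$, part (3) follows from (2) and Lemma \ref{lem: volume}.
\end{proof}

\section{Boundedness II: anticanonical models}

Theorem \ref{thm: main3} is the case $N=-K_X-D$, $r=1$ of the following result.

\begin{theorem}\label{thm: ring}
Given positive integers $d,r$ and $\epsilon>0$, there is a positive integer $m$ with the following property. Let $(X,\Delta)$ be a K-semistable log Fano pair of dimension $d$ with $X$ $\epsilon$-lc. Let $N$ be an integral divisor such that $N$ and $-r(K_X+\Delta)-N$ are pseudo-effective. Then $R(X,mN)$ is generated in degree one. In the resulting embedding, $Z=\Proj R(X,mN)$ has degree at most $(mrd(d+1))^{\dim Z}$.
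\end{theorem}

We need a form of \eqref{eq: alpha} which descends to the base of a Mori fibre space.

\begin{definition}
Let $M$ be a pseudo-effective divisor on a $\bQ$-factorial variety of Fano type. Its \emph{width} along a valuation $v$ is
$$\omega_M(v)=\sup\{v(M_1)-v(M_2)\mid M_1,M_2\in|M|_\bQ\}.$$
\end{definition}

Equivalently, $\omega_M(v)$ is the supremum of $\frac1jv(g/h)$ over non-zero $g,h\in H^0(X,jM)$ and sufficiently divisible $j$. We have $\omega_{tM}=t\omega_M$ for rational $t>0$, and $\omega_M\leq\omega_{M'}$ if $M'-M$ is pseudo-effective. If $M\sim_\bQ f^*M_T$ for a Mori fibre space $f\colon X\to T$, then $\omega_M(v)=\omega_{M_T}(v|_T)$.

\begin{definition}
A \emph{tower} $X\dashrightarrow W$ is a composition of birational contractions and Mori fibre spaces between $\bQ$-factorial varieties of Fano type; $W$ may be a point. A pair $(X,B)$ \emph{dominates} a pair $(W,B_W)$ if $A_{W,B_W}(v|_W)\leq A_{X,B}(v)$ whenever $v|_W$ is non-trivial.
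\end{definition}

By Theorem \ref{thm: cbf}(2), every klt Calabi--Yau pair on $X$ dominates some klt Calabi--Yau pair on $W$. We first study one step of a tower.

\begin{lemma}\label{lem: descent}
Given $d$ and $\epsilon$, there are positive integers $s_1,k_1$ and a rational number $\theta>0$ with the following property. Let $f\colon X\to T$ be a Mori fibre space with $\dim X\leq d$, and let $(X,\Theta)$ be $\epsilon$-lc with $K_X+\Theta\sim_{\bQ,f}0$. Let $N$ be an integral divisor such that $N$ and $\Theta-sN$ are pseudo-effective for some rational $s>s_1$. Then:
\begin{enumerate}
\item $k_1N\sim f^*N_T$ for an integral pseudo-effective divisor $N_T$;
\item if $\dim T>0$, then $\Theta_T-\theta sN_T$ is pseudo-effective, with $\Theta_T$ as in Theorem \ref{thm: cbf}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $F$ be a general fibre and $l=\dim F$. By Theorem \ref{thm: BAB}(1), there is a very ample $H$ on $F$ with $-K_F\cdot H^{l-1}\leq s_1$, where $s_1$ depends only on $d$ and $\epsilon$. The divisor $N|_F$ is integral, and
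$$0\leq N|_F\cdot H^{l-1}\leq s_1/s<1.$$
So this degree is zero. As $|N|_\bQ\neq\emptyset$, we get $N|_F\sim_\bQ0$. With $I=I(d,\epsilon)$, the divisor $IN|_F$ is Cartier. It is trivial, since $h^0(IN|_F)=\chi(\mathcal O_F)=1$ by Kawamata--Viehweg vanishing. By generic base change, $IN$ is linearly equivalent to a vertical integral divisor $V$. If $T$ is a point, then $V=0$.

Let $P$ be a vertical prime divisor. Since $\rho(X/T)=1$, it is numerically trivial over $T$, and so it is the pullback of a divisor on $T$. Thus $f^*Q=eP$ for a prime divisor $Q$ and a positive integer $e$. By Theorem \ref{thm: cbf},
$$\delta\leq a_\Theta(\ord_Q)\leq A_{X,\Theta}(P)/e\leq1/e.$$
Hence $\lfloor1/\delta\rfloor!\,V=f^*N_T$ with $N_T$ integral, and we take $k_1=\lfloor1/\delta\rfloor!\,I$. A multiple of $N_T$ has a section because a multiple of $N$ does.

(2) Choose $G\in|\Theta-sN|_\bQ$. Put $\gamma=\gamma(d,\epsilon)$ and $\Gamma=(1-\gamma)\Theta+\gamma G$. On a general fibre we have $G|_F\in|-K_F|_\bQ$. So $(X,\Gamma)$ is klt over the generic point of $T$, by Theorem \ref{thm: BAB}(3). With $\theta=\gamma/k_1$ we have
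$$K_X+\Gamma\sim_\bQ K_X+\Theta-\gamma sN\sim_\bQ f^*(K_T+\Theta_T-\theta sN_T).$$
Now apply Theorem \ref{thm: cbf}(1).
\end{proof}

\begin{proposition}\label{prop: tower}
Given $d\geq0$ and $\epsilon,C>0$, there are $s_0,\eta>0$ and a positive integer $k$ with the following property. Let $X$ be $\bQ$-factorial of Fano type and of dimension at most $d$. Let $N$ be an integral divisor and let $s\geq s_0$ be rational. Assume that:
\begin{enumerate}
\item[(a)] $(X,\Theta)$ is an $\epsilon$-lc pair, and $K_X+\Theta$, $N$ and $\Theta-sN$ are pseudo-effective;
\item[(b)] $(X,B)$ is a klt Calabi--Yau pair, and $\omega_{K_X+\Theta}\leq Cs\,A_{X,B}$.
\end{enumerate}
Then there are a tower $X\dashrightarrow W$, an $\eta$-lc Calabi--Yau pair $(W,B_W)$ dominated by $(X,B)$, and a divisor $N^\sharp\sim kN$ with $H^0(X,jN^\sharp)\subset\bC(W)$ for all $j\geq0$.
\end{proposition}

\begin{proof}
We use induction on $d$; there is nothing to prove if $X$ is a point. Take $\delta$ from Theorem \ref{thm: cbf} and $s_1,k_1,\theta$ from Lemma \ref{lem: descent}. Let $s_0',\eta',k'$ be the constants of the proposition for $(d-1,\delta,2C/\theta)$. Put
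$$s_2=\max\{s_1,s_0'/\theta\},\quad s_0=2s_2,\quad k=k_1k',\quad \eta=\min\Big\{\eta',\frac{\epsilon}{1+2Cs_2}\Big\}.$$
Let $\lambda\in(0,1]\cap\bQ$ be the least number for which $K_X+\lambda\Theta$ is pseudo-effective.

\medskip
\textit{Case 1: $\lambda s\leq s_2$.} Then $\lambda\leq\frac12$. So $2(K_X+\Theta)-\Theta$ is pseudo-effective, and $\omega_\Theta\leq2\omega_{K_X+\Theta}$. Choose $E\in|K_X+\lambda\Theta|_\bQ$. Both $B+E$ and $\lambda\Theta$ lie in $|\lambda\Theta|_\bQ$, so
$$v(B)-\lambda v(\Theta)\leq\lambda\,\omega_\Theta(v)\leq2\lambda Cs\,A_{X,B}(v)\leq2Cs_2\,A_{X,B}(v)$$
for all $v$. Therefore
$$A_{X,\Theta}\leq A_{X,\lambda\Theta}\leq(1+2Cs_2)A_{X,B},$$
and $(X,B)$ is $\eta$-lc. We take $(W,B_W)=(X,B)$ and $N^\sharp=kN$.

\medskip
\textit{Case 2: $\lambda s>s_2$.} The divisor $\lambda(K_X+\Theta)-(K_X+\lambda\Theta)=-(1-\lambda)K_X$ is pseudo-effective. Hence $\omega_{K_X+\lambda\Theta}\leq\lambda\,\omega_{K_X+\Theta}$. So (a) and (b) still hold after we replace $(\Theta,s)$ by $(\lambda\Theta,\lambda s)$. Now $s>s_2$, and $K_X+\Theta$ is not big.

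Let $X\dashrightarrow X'\xrightarrow{f}T$ be given by Lemma \ref{lem: mfs}. The pushforwards $\Theta',N',B'$ satisfy (a). They also satisfy (b), because neither side of the inequality changes. By Lemma \ref{lem: descent}, there is $g\in\bC(X)^*$ with $k_1N'+\dv_{X'}(g)=f^*N_T$. If $T$ is a point, take $W=T$ and $N^\sharp=kN+k'\dv_X(g)$. This divisor pushes forward to zero, so the sections of its multiples are constant.

Assume $\dim T>0$. Let $\Theta_T$ and $B_T$ be obtained from $\Theta'$ and $B'$ by Theorem \ref{thm: cbf}. Then $(T,\Theta_T)$ is $\delta$-lc and $(T,B_T)$ is a klt Calabi--Yau pair. The divisors $K_T+\Theta_T$, $N_T$ and $\Theta_T-\theta sN_T$ are pseudo-effective. For a valuation $w$ on $T$, taking the infimum in (b) over all $v$ with $v|_T=w$ gives
$$\omega_{K_T+\Theta_T}(w)\leq Cs\,a_{B'}(w)\leq\frac{2C}\theta\,(\theta s)\,A_{T,B_T}(w).$$
Since $\theta s\geq s_0'$, the induction hypothesis applies on $T$. It gives a tower $T\dashrightarrow W$, a pair $(W,B_W)$ and a divisor $N_T^\sharp=k'N_T+\dv_T(h)$.

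The pair $(X,B)$ dominates $(T,B_T)$, and hence $(W,B_W)$. The divisor $N^\sharp=kN+\dv_X(g^{k'}h)$ pushes forward to $f^*N_T^\sharp$ on $X'$. Therefore
\[H^0(X,jN^\sharp)\subset H^0(X',jf^*N_T^\sharp)=H^0(T,jN_T^\sharp)\subset\bC(W).\qedhere\]
\end{proof}

The birational contractions in the tower may enlarge the section ring. We now recover the original ring on a modification of $W$.

\begin{proof}[Proof of Theorem \ref{thm: ring}]
Pass to a small $\bQ$-factorialization and put $L=-K_X-\Delta$. All constants below depend only on $d,r,\epsilon$.

\medskip
\textit{Step 1.} We construct the tower. Take $s_0,\eta,k$ from Proposition \ref{prop: tower} for $(d,\frac\epsilon2,2r(d+1))$. Choose an integer $s\geq s_0$ with $K_X+srL$ pseudo-effective. Let $\Theta\in|srL|_\bQ$ be general, and let $B$ be the sum of $\Delta$ and a general member of $|L|_\bQ$. Then (a) holds. Since $-K_X$ is big, \eqref{eq: alpha} gives
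$$\omega_{K_X+\Theta}\leq\omega_\Theta\leq sr(d+1)A_{X,\Delta}\leq2r(d+1)s\,A_{X,B},$$
which is (b). We obtain $X\dashrightarrow W$, $B_W$ and $N^\sharp\sim kN$.

Call a prime divisor $P\subset X$ \emph{horizontal} if $\ord_P|_W$ is trivial, and \emph{vertical} otherwise. Some positive multiple of $N^\sharp$ has a non-zero section, and this section lies in $\bC(W)$. Hence
\begin{equation}\label{eq: horizontal}
\mult_PN^\sharp\geq0\qquad\text{for every horizontal $P$.}
\end{equation}
If $W$ is a point, then $N^\sharp\geq0$ and $R(X,N^\sharp)$ is a polynomial ring on one generator of degree one. In this case any multiple $m$ of $k$ works. From now on $\dim W>0$.

\medskip
\textit{Step 2.} We move the ring to a model of $W$. For a vertical $P$, write $\ord_P|_W=e_P\ord_{Q(P)}$, where $Q(P)$ is a prime divisor over $W$. Domination gives
$$e_P\,\eta\leq e_P\,A_{W,B_W}(Q(P))\leq A_{X,B}(P)\leq1.$$
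So $A_{W,B_W}(Q(P))\leq1$, and $e_P$ divides $e=\lfloor1/\eta\rfloor!$.

Every prime divisor on $W$ has the form $Q(P)$, since the analogous statement holds at each step of a tower. By generic flatness, $Q(P)$ is exceptional over $W$ for only finitely many $P$. As $L$ is big, some member of $|L|_\bQ$ contains all these $P$. Add it to $\Delta$ and take a convex combination with $B$ in which $B$ has weight close to $1$. This gives a klt Calabi--Yau pair $(X,B^*)$ with $A_{X,B^*}(P)<1$ for these $P$. It dominates a klt Calabi--Yau pair on $W$, for which the exceptional $Q(P)$ have log discrepancy less than $1$.

We can therefore extract exactly the exceptional $Q(P)$ on a $\bQ$-factorial model $Y\to W$ of Fano type. The crepant pullback $B_Y$ of $B_W$ is effective, so $(Y,B_Y)$ is an $\eta$-lc Calabi--Yau pair. The prime divisors on $Y$ are precisely the $Q(P)$. Define
$$M=\sum_{Q\subset Y}\min\Big\{\frac{\mult_PN^\sharp}{e_P}\ \Big|\ Q(P)=Q\Big\}\,Q.$$
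This is a finite sum, and $eM$ is integral. For $g\in\bC(W)^*$, the conditions $\dv_X(g)+jN^\sharp\geq0$ and $\dv_Y(g)+jM\geq0$ are equivalent, by \eqref{eq: horizontal}. All sections of $jN^\sharp$ lie in $\bC(W)$, so
$$R(X,ekN)\cong R(Y,eM).$$

\medskip
\textit{Step 3.} We bound the degree of generation. An MMP for $M$ preserves this ring and ends with a model $Y'$ on which the pushforward $M'$ is nef. The variety $Y'$ is $\bQ$-factorial of Fano type and carries an $\eta$-lc Calabi--Yau pair. So $IeM'$ is Cartier for $I=I(d,\eta)$. By Koll\'ar's effective base point free theorem \cite{Kol93}, the system $|bIeM'|$ is free for some $b$ depending only on $d$.

Let $Y'\to Z$ be the associated contraction. Then $bIeM'$ is the pullback of an ample and free Cartier divisor $H$ on $Z$. As $Z$ is of Fano type, $H^i(Z,jH)=0$ for $i>0$ and $j\geq0$. By Castelnuovo--Mumford regularity \cite[Theorem 1.8.5]{Laz04}, the map
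$$H^0(Z,jH)\otimes H^0(Z,H)\to H^0(Z,(j+1)H)$$
is onto for $j\geq d$. Put $m=dbIek$. Then $R(X,mN)\cong R(Z,dH)$ is generated in degree one.

\medskip
\textit{Step 4.} We bound the degree of $Z$. We may assume $\kappa=\dim Z>0$. Let $x\in X$ be a general point and let $z\in Z$ be its image. Suppose $\mu>0$ and $\mu^\kappa<\deg Z$. By a dimension count, for large $j$ there are non-zero sections $g,h$ of $\mathcal O_Z(j)$ with $\ord_z(g)\geq j\mu$ and $h(z)\neq0$. Then $\ord_x(g/h)\geq j\mu$. Since $A_{X,\Delta}(\ord_x)=d$, we get from \eqref{eq: alpha} that
$$\mu\leq\omega_{mN}(\ord_x)\leq mr\,\omega_L(\ord_x)\leq mrd(d+1).$$
This is the stated bound.
\end{proof}

\begin{remark}
If $N$ is big, then $\bC(W)=\bC(X)$ in Step 1. So $(X,B)$ is $\eta$-lc and $X$ is bounded. Taking $N=-r(K_X+D)$, we see that Theorem \ref{thm: main1} also holds for the supports of divisors $D\geq\Delta$ with $rD$ integral, for fixed $r$. Moreover, K-semistability was used only through \eqref{eq: alpha}. Any fixed positive lower bound on the alpha invariant can replace it, with a change of constants.
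\end{remark}

\section{On optimality}

Our examples are toric. Consider a toric log Fano pair $(X,\sum c_iD_i)$, where the sum runs over all invariant prime divisors, with primitive ray generators $v_i$. It is K-semistable exactly when the polytope $\{u\mid\langle u,v_i\rangle\geq c_i-1\text{ for all }i\}$ has barycentre $0$; see \cite{BB13} and \cite[Section 7]{BJ20}.

The first construction adapts the Sylvester-type simplices used by Ambro \cite{Amb16}.

\begin{theorem}\label{thm: sharp}
Fix $d\geq2$. For each integer $q\geq2$ there is $(X,D,\Delta)\in\mMb(d,1/q)$, with $(X,D)$ dlt and $-K_X-D$ ample, such that as $q\to\infty$
$$(1-c_1)\,q^{2^d-1}\to1\qquad\text{and}\qquad(-K_X-\Delta)^d\,q^{(d-1)2^d+1}\to(d+1)^d.$$
\end{theorem}

\begin{proof}
Let $p=(p_1,\dots,p_d)=(q-1,q,\dots,q)\in\bZ^d$. Starting from $n_0=1$, define
$$b_i=p_in_{i-1}+1,\qquad n_i=n_{i-1}b_i,\qquad a_i=p_in_d/b_i\in\bZ\qquad(1\leq i\leq d).$$
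By induction, $1-\sum_{i\leq j}p_i/b_i=1/n_j$. Put $v_0=-p$ and $v_i=b_ie_i-p$, where $e_1,\dots,e_d$ is the standard basis. Then $v_0$ is primitive, and
$$\det(v_1,\dots,v_d)=n_d\Big(1-\sum_i\frac{p_i}{b_i}\Big)=1,\qquad v_0+\sum_{i\geq1}a_iv_i=0.$$
So $v_0,\dots,v_d$ are the primitive ray generators of $X=\bP(1,a_1,\dots,a_d)$. Let $D_0,\dots,D_d$ be the corresponding divisors.

The convex hull of the $v_i$ is $\{x\mid x_i\geq-p_i,\ \sum x_i/b_i\leq1/n_d\}$. Hence the toric valuation given by $0\neq x\in\bZ^d$ has log discrepancy
$$A_X(x)=\max\Big\{-\frac{x_1}{p_1},\dots,-\frac{x_d}{p_d},\ n_d\sum_i\frac{x_i}{b_i}\Big\}.$$
This is at least $1/q$ if some $x_i$ is negative, and at least $1$ otherwise. Thus $X$ is $\frac1q$-lc.

Put $D=\sum_{i\geq1}D_i$ and $\Delta=\sum_{i\geq1}(1-\frac1{a_i})D_i$. Then $-K_X-D\sim D_0$ and $-K_X-\Delta\sim_\bQ(d+1)D_0$ are ample. The pair $(X,D)$ is log smooth outside $D_0$, and $(X,D+D_0)$ is lc. So $(X,D)$ is dlt.

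The polytope of $(X,\Delta)$ is the simplex on which the linear forms $v_0,a_1v_1,\dots,a_dv_d$ are all at least $-1$. These forms sum to zero, so its barycentre is $0$. Hence $(X,\Delta)$ is K-semistable.

Finally, $n_i$, $b_i$ and $a_i$ are monic polynomials in $q$ of degrees $2^i-1$, $2^{i-1}$ and $2^d-2^{i-1}$. The limits follow from $1-c_1=1/a_1$ and $(-K_X-\Delta)^d=(d+1)^d/(a_1\cdots a_d)$.
\end{proof}

\begin{example}\label{exa: nonbig}
We show that bigness is needed in Theorem \ref{thm: main1}. Let $S_-$ and $S_+$ be the invariant sections of $\bF_n$, with $S_\pm^2=\pm n$ and $n\geq1$. Put
$$\Delta_n=\Big(1-\frac5{7n}\Big)S_-+\Big(1-\frac4{7n}\Big)S_+.$$
The pair $(\bF_n,\Delta_n)$ is log Fano, and its polytope is the trapezoid
$$-1\leq x\leq1+ny,\qquad-\tfrac57\leq ny\leq\tfrac47.$$
The slice at height $y$ has length $2+ny$ and midpoint $x=ny/2$. Since $\int_{-5/7}^{4/7}t(2+t)\,dt=0$, the barycentre is $0$.

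For $d\geq2$, let $X=\bF_n\times(\bP^1)^{d-2}$ and let $\Delta$ be the pullback of $\Delta_n$. Then $(X,\Delta)$ is K-semistable, and $X$ has $d-1$ natural maps to $\bP^1$. Fix $0\leq\kappa\leq d-1$. Let $D$ be the pullback of $S_-+S_+$ plus the two invariant fibres of each of $d-1-\kappa$ of these maps. Then $(X,D,\Delta)\in\mM(d,1)$, the pair $(X,D)$ is log smooth, and $-K_X-D$ is nef of Iitaka dimension $\kappa$.

The varieties $X$ are unbounded as $n$ varies, since every ample Cartier divisor on $X$ has degree at least $n$. The anticanonical model of $(X,D)$ is always $(\bP^1)^\kappa$, in agreement with Theorem \ref{thm: main3}.
\end{example}

\end{document}
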